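\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title[Smoothness of bounded solutions: a short proof]{A short proof that bounded solutions to complex Hessian equations are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fang's theorem that, on a compact Hermitian manifold, a bounded solution to a complex Hessian equation whose smooth positive density depends on the solution is smooth. The underlying second order estimate is proved in full, by one application of the maximum principle. It needs no perturbation of eigenvalues, no commutation formulas and no division into cases.
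\end{abstract}

\maketitle

\section{Introduction}

Complex Hessian equations interpolate between the Poisson equation and the complex Monge--Amp\`ere equation. Given a compact Hermitian manifold $(X,\omega)$ of dimension $n$ and an integer $2\le m\le n$, we consider
\begin{equation}\label{eq:main}
(\omega+dd^c\varphi)^m\wedge\omega^{n-m}=e^{f(\cdot,\varphi)}\omega^n,
\end{equation}
where $f\in C^\infty(X\times\R)$ need not be monotone in its second variable. Uniqueness may then fail, so a weak solution cannot be proved smooth just by constructing a smooth one.

For $m=n$ and $\omega$ K\"ahler, Sz\'ekelyhidi and Tosatti \cite{ST11} showed by a parabolic method that bounded solutions are smooth. Nie \cite{Nie14} and Ko{\l}odziej--Nguyen \cite{KN19} extended this to Hermitian metrics, and Badiane--Lu--Zeriahi \cite{BLZ26} gave an elliptic proof.

For $m<n$, the smooth theory is due to Hou--Ma--Wu \cite{HMW10} and Dinew--Ko{\l}odziej \cite{DK17} in the K\"ahler case, and to Sz\'ekelyhidi \cite{Sze18} and Zhang \cite{Zha17} in general. Weak solutions were studied in \cite{KN16,KN23,GL23,Fan25}. The following result is due to Fang \cite{Fan26}.

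\begin{mainthm}
Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$, let $2\le m\le n$, and let $f\in C^\infty(X\times\R)$. Every bounded $(\omega,m)$-subharmonic solution of \eqref{eq:main} is smooth.
\end{mainthm}

We keep the plan of \cite{BLZ26,Fan26}. With $h(x,t)=f(x,t)-t$ and $v$ a smooth $(\omega,m)$-subharmonic approximation of $\varphi$, one solves
\begin{equation}\label{eq:aux}
(\omega+dd^cu)^m\wedge\omega^{n-m}=e^{u+h(\cdot,v)}\omega^n.
\end{equation}
The difficulty is to bound $dd^cu$ without any bound on the derivatives of $v$.

Fang does this by modifying the estimate of \cite{Sze18}, from which several steps are quoted. The largest eigenvalue is perturbed, torsion terms are absorbed, and two cases are treated according to the size of the smallest eigenvalue. The Liouville theorem of \cite{DK17} then bounds the gradient. Another route is to combine Xu's H\"older estimate \cite{Xu26} with the recent $C^{2,\alpha}$-estimate of Jin--Liu--Zhang \cite{JLZ26} for H\"older densities. The proof of the latter contains a parabolic version of the same two-case argument, followed by an auxiliary flow and a dyadic iteration.

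Three choices shorten the estimate here.
\begin{enumerate}
\item We use holomorphic coordinates in which the metric has zero derivative \emph{in the direction of the top eigenvector}. Such coordinates exist whatever the torsion. In them we need only the smooth function $u_{1\bar1}$ and ordinary partial derivatives.
\item One elementary inequality, Lemma~\ref{lem:b}, controls the third order terms for all indices at once. It replaces the two cases.
\item The weight in the test function is a quadratic polynomial in $u$ and $v-u$. As $v-u$ is small, its square can be given a large coefficient, and this absorbs every term containing $\partial v$. The additional reference function of \cite{Fan26} is not needed.
\end{enumerate}
The gradient bound then follows by interpolation, with no blow-up.

Several ingredients come from earlier work. Combining the logarithm of the largest eigenvalue with a gradient term goes back to Chou--Wang \cite{CW01} and \cite{HMW10}. Putting $v$ into the test function is the idea of \cite{BLZ26,Fan26}. The square of the difference with a nearby admissible function is used by Huang--Zhang--Zhang \cite{HZZ26}, following Guo--Song \cite{GS26}. Other adapted coordinates for Hermitian metrics appear in \cite{GL10}. The interpolation step is that of \cite[Lemma~2.4]{JLZ26}; see also Chu--Liu \cite{CL26}.

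\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains three algebraic lemmas and the background results that we quote. The second order estimate is proved in Section~\ref{sec:est}, and the Main Theorem in Section~\ref{sec:reg}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions and G\aa rding cones}
Let $\sigma_k$ be the $k$-th elementary symmetric polynomial on $\R^n$, with $\sigma_0=1$, and let $\Gamma_m=\{\sigma_1>0,\dots,\sigma_m>0\}$. We write $(\lambda|q)$ and $(\lambda|pq)$ for $\lambda$ with the indicated entries deleted. For $\lambda\in\Gamma_m$ put
\[
F_q=\frac{\sigma_{m-1}(\lambda|q)}{\sigma_m(\lambda)}=\frac{\partial\log\sigma_m}{\partial\lambda_q},\qquad
s_{pq}=\frac{\sigma_{m-2}(\lambda|pq)}{\sigma_m(\lambda)}\quad(p\neq q),\qquad s_{qq}=0.
\]
We use the following classical facts; see \cite{Gar59}, \cite[\S2]{HS99} and \cite[\S2]{KN16}. The cone $\Gamma_m$ is open and convex. On it, $F_q>0$, $s_{pq}\ge0$ and $\sum F_q\lambda_q=m$. The quotients $\sigma_k/\sigma_{k-1}$, $1\le k\le m$, are positive and concave on $\Gamma_m$, so $\log\sigma_m$ is concave. Since $m\geq2$ and $|\beta|^2=\sigma_1(\beta)^2-2\sigma_2(\beta)$, we also have
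\begin{equation}\label{eq:norm}
|\beta|\le\sigma_1(\beta)\qquad\text{for }\beta\in\overline{\Gamma}_m.
\end{equation}

The first lemma sharpens an inequality of \cite[\S2]{Fan26}. Its last assertion is also in \cite[Lemma~2.1]{JLZ26}.

\begin{lemma}\label{lem:trace}
If $\lambda\in\Gamma_m$ and $\beta\in\overline{\Gamma}_m$, then $\sum_qF_q\beta_q\ge\sigma_1(\beta)/\sigma_1(\lambda)$. In particular $F_q\ge1/\sigma_1(\lambda)$ for every $q$.
\end{lemma}

\begin{proof}
Along the ray $\lambda+t\beta$, $t\ge0$, each quotient $\sigma_k/\sigma_{k-1}$ is positive and concave, hence nondecreasing. So is their product $\sigma_m/\sigma_1$ over $2\le k\le m$. Take its logarithmic derivative at $t=0$. For the last assertion, let $\beta$ be the $q$-th basis vector.
\end{proof}

\begin{lemma}\label{lem:b}
Let $\lambda\in\Gamma_m$, write $\lambda_q=1+\mu_q$, and assume $\mu_1>0$. Then for every $q$,
\[
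F_q-\mu_1s_{1q}\le b_q:=\min\Big\{F_q,\ F_1+\frac{|\mu_q|}{\mu_1}F_q\Big\}.
\]
\end{lemma}

\begin{proof}
The left side is at most $F_q$. Since $F_q-F_1=(\mu_1-\mu_q)s_{1q}$, it equals $F_1-\mu_qs_{1q}$. This is at most $F_1$ if $\mu_q\ge0$. If $\mu_q<0$, use $\mu_1s_{1q}\le(\mu_1-\mu_q)s_{1q}\le F_q$.
\end{proof}

\begin{lemma}\label{lem:conc}
Let $W(z)$ be a smooth Hermitian matrix function of $z\in\mathbb C$ with $W(0)=\operatorname{diag}(\lambda)$, $\lambda\in\Gamma_m$. Then at $z=0$,
\[
\partial_z\log\sigma_m(W)=\sum_qF_q\,\partial_zW_{qq},\qquad
\partial_z\partial_{\bar z}\log\sigma_m(W)\le\sum_qF_q\,\partial_z\partial_{\bar z}W_{qq}-\sum_{p,q}s_{pq}|\partial_zW_{pq}|^2 .
\]
\end{lemma}

\begin{proof}
Let $E$ be Hermitian, with diagonal $e\in\R^n$. Expanding principal minors gives
\[
\log\sigma_m(W(0)+tE)=\log\sigma_m(\lambda+te)-\frac{t^2}{2}\sum_{p,q}s_{pq}|E_{pq}|^2+O(t^3).
\]
This proves the first formula. By concavity of $\log\sigma_m$ on $\Gamma_m$, it also bounds the second derivative in the direction $E$ from above by $-\sum s_{pq}|E_{pq}|^2$. Apply this to $E=\partial_xW$ and $E=\partial_yW$, where $z=x+iy$, and use
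\[
\tfrac14\big(|\partial_xW_{pq}|^2+|\partial_yW_{pq}|^2\big)=\tfrac12\big(|\partial_zW_{pq}|^2+|\partial_zW_{qp}|^2\big).\qedhere
\]
\end{proof}

\subsection{Complex Hessian equations}
We normalize $dd^c=i\partial\bar\partial$, write $\omega=i\sum g_{j\bar k}\,dz^j\wedge d\bar z^k$ locally, and set
\[
\omega_u=\omega+dd^cu,\qquad H_m(u)=\omega_u^m\wedge\omega^{n-m},\qquad \Delta u=\tr_\omega dd^cu,\qquad|\partial u|^2=g^{j\bar k}u_ju_{\bar k}.
\]
A smooth function $u$ is \emph{admissible} if the eigenvalues $\lambda$ of $\omega_u$ with respect to $\omega$ lie in $\Gamma_m$ at every point. In that case $H_m(u)=\binom nm^{-1}\sigma_m(\lambda)\,\omega^n$. For bounded $(\omega,m)$-subharmonic functions and their measures $H_m(u)$ we refer to \cite{KN23,Fan25}.

We quote four results, all of which are also used in \cite{Fan26}.

\begin{enumerate}
\item[(A)] \emph{Existence.} For each $a\in C^\infty(X)$ there is an admissible $u$ with $H_m(u)=e^{u+a}\omega^n$. See \cite[Theorem~3.17]{KN16}, which builds on \cite{Sze18}, and \cite{Che87} for $m=n$. No uniform estimate from the proof of this result is used.

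\item[(B)] \emph{Continuity.} If $u$ is bounded and $(\omega,m)$-subharmonic, and $H_m(u)=e^{u+a}\omega^n$ with $a\in L^\infty(X)$, then $u$ is continuous \cite[Theorem~C]{Fan25}.

\item[(C)] \emph{Domination principle.} If $u,u'$ are bounded and $(\omega,m)$-subharmonic, and $e^{-u}H_m(u)\le e^{-u'}H_m(u')$, then $u\ge u'$. See \cite[Proposition~1.8]{Fan25} and the corollary following it, or \cite[\S2]{GL23} for continuous functions.

\item[(D)] \emph{Evans--Krylov estimate.} If $u$ is admissible, $H_m(u)=e^\psi\omega^n$, and $\|u\|_\infty$, $\|\Delta u\|_\infty$, $\|\psi\|_{C^1}$ are at most $N$, then $\|u\|_{C^{2,\alpha}}\le C$. Here $\alpha\in(0,1)$ and $C$ depend only on $X,\omega,m,N$ \cite[Theorem~1.1]{TWWY15}.
\end{enumerate}

Suppose that $H_m(u)=e^{u+a}\omega^n$ and $H_m(u')=e^{u'+a'}\omega^n$. Applying (C) to $u$ and $u'-\|a-a'\|_\infty$, and then exchanging roles, gives
\begin{equation}\label{eq:stab}
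\|u-u'\|_\infty\le\|a-a'\|_\infty .
\end{equation}

We also use the interior gradient estimate for $\Delta$. There are $r_0,C>0$, depending only on $(X,\omega)$, such that
\begin{equation}\label{eq:interp}
\|\partial\eta\|_\infty\le C\big(r\|\Delta\eta\|_\infty+r^{-1}\|\eta\|_\infty\big),\qquad \eta\in C^\infty(X),\quad 0<r\le r_0 .
\end{equation}
This is the $W^{2,p}$-estimate \cite[Theorem~9.11]{GT01} with $p>2n$, combined with the Sobolev embedding, on balls of radius $r$.

\section{Estimates}\label{sec:est}

\begin{theorem}\label{thm:C2}
Let $h\in C^\infty(X\times\R)$ and $B>0$. There are constants $\eps\in(0,1]$ and $C$, depending only on $X,\omega,m,h,B$, with the following property. If $u$ and $v$ are admissible, satisfy \eqref{eq:aux}, and $|u|\le B$, $|v-u|\le\eps$, then
\[
\sup_X|dd^cu|\le C\big(1+\sup_X|\partial u|^2\big).
\]
\end{theorem}

\begin{proof}
Put
\[
w=v-u,\qquad K=1+\sup_X|\partial u|^2,\qquad \kappa=\frac1{64},\qquad \rho=A(w-u)+u^2+\frac{w^2}{\eps}.
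\]
The constants $A\ge4B+4$ and $\eps\le1$ will be chosen at the end. Until then, $C$ and the constants in $O(\cdot)$ depend only on $X,\omega,m,h,B$, and not on $A$ or $\eps$.

Let $\Lambda$ be the largest eigenvalue of $dd^cu$ with respect to $\omega$. Let $x_0$ be a maximum point of $\Lambda\exp(\kappa|\partial u|^2/K+\rho)$, and put $M=\Lambda(x_0)$. The exponent is bounded in terms of $A$ and $B$, and $|\omega_u|\le n(1+\Lambda)$ by \eqref{eq:norm}. It therefore suffices to bound $M/K$ from above. We may assume $M\ge K$, and we seek a positive lower bound for $\theta=K/M$.

\medskip\noindent\textbf{Step 1: coordinates.}
There are holomorphic coordinates centered at $x_0$ such that, at $x_0$,
\begin{equation}\label{eq:coord}
g_{j\bar k}=\delta_{jk},\qquad u_{j\bar k}=\mu_j\delta_{jk},\qquad\mu_1=M,\qquad \partial_1g_{j\bar k}=0\quad\text{for all }j,k.
\end{equation}
Indeed, start from a fixed finite atlas and arrange the first three conditions by an affine change. Then substitute $z^k+\frac12\sum a^k_{ij}z^iz^j$ for $z^k$, where $a^k_{1j}=a^k_{j1}=-\partial_1g_{j\bar k}(x_0)$ and the other coefficients are zero. This preserves the first three conditions and adds $a^k_{1j}$ to $\partial_1g_{j\bar k}(x_0)$. By conjugation, $\partial_{\bar1}g_{j\bar k}(x_0)=0$ as well. Both changes have uniformly bounded coefficients, so the first and second derivatives of $g$ and $h$ at $x_0$ are $O(1)$.

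Derivatives below are ordinary partial derivatives, and all computations are made at $x_0$. Since $u_{1\bar1}/g_{1\bar1}\le\Lambda$, with equality at $x_0$, the locally defined smooth function
\[
G=\log\frac{u_{1\bar1}}{g_{1\bar1}}+\frac\kappa K|\partial u|^2+\rho
\]
has a local maximum at $x_0$.

Let $\lambda_q=1+\mu_q$, and let $F_q,s_{pq},b_q$ be as in Section~\ref{sec:prelim}. Write $L\eta=\sum F_q\eta_{q\bar q}$ and $|\partial\eta|_F^2=\sum F_q|\eta_q|^2$, and set
\[
\cF=\sum_qF_q,\qquad\cT=\sum_qF_q(1+v_{q\bar q}),\qquad D_q^2=\mu_q^2+\sum_k|u_{kq}|^2,\qquad P=\frac1K\sum_qF_qD_q^2 .
\]
The vector $(1+v_{q\bar q})_q$ is a convex combination of permutations of the eigenvalues of $\omega_v$, so it lies in $\Gamma_m$. Also $\sigma_1(\lambda)\le2nM$. Hence \eqref{eq:norm} gives $\mu_q=O(M)$, and \eqref{eq:norm} and Lemma~\ref{lem:trace} give
\begin{equation}\label{eq:basic}
|1+v_{1\bar1}|\le\tr_\omega\omega_v\le2nM\cT,\qquad|\partial w|^2\le2nM|\partial w|_F^2,\qquad P\ge\frac{F_1M^2}{K}\ge\frac1{2n\theta}.
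\end{equation}
In particular $\cT\ge0$. The error terms will be bounded by multiples of
\[
\cE=1+\cF+\cT+|\partial w|_F^2 .
\]

Equation \eqref{eq:aux} reads $\log\sigma_m(W)=\psi$, where
\[
W=I+g^{-1/2}(u_{j\bar k})\,g^{-1/2},\qquad\psi=u+h(\cdot,v)+\log\tbinom nm .
\]
Using $v=u+w$, $K\le M$, $u_{1\bar1}>0$ and \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:psi}
|\partial\psi|\le C\big(\sqrt K+|\partial w|\big),\qquad
\psi_{1\bar1}\ge-C\big(K+|\partial w|^2+|1+v_{1\bar1}|\big)\ge-CM\cE .
\end{equation}

\medskip\noindent\textbf{Step 2: the logarithmic term.}
Put $\xi_q=\partial_q\log u_{1\bar1}$. By the last condition in \eqref{eq:coord},
\[
\partial_1W_{q1}=u_{q\bar11}=M\xi_q,\qquad\partial_1\partial_{\bar1}W_{qq}=u_{1\bar1q\bar q}-\mu_q\,\partial_1\partial_{\bar1}g_{q\bar q}=u_{1\bar1q\bar q}+O(M).
\]
Apply Lemma~\ref{lem:conc} in the variable $z^1$, keeping only the first column of $\partial_1W$:
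\[
Lu_{1\bar1}\ge\psi_{1\bar1}-CM\cF+M^2\sum_qs_{1q}|\xi_q|^2 .
\]
Now $L\log u_{1\bar1}=M^{-1}Lu_{1\bar1}-\sum F_q|\xi_q|^2$ and $L\log g_{1\bar1}=O(\cF)$. So \eqref{eq:psi} and Lemma~\ref{lem:b} yield
\begin{equation}\label{eq:log}
L\log\frac{u_{1\bar1}}{g_{1\bar1}}\ge-C\cE-\sum_q(F_q-Ms_{1q})|\xi_q|^2\ge-C\cE-\sum_qb_q|\xi_q|^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the gradient term.}
Differentiating $|\partial u|^2=g^{j\bar k}u_ju_{\bar k}$ gives
\begin{align}
\big|\partial_q|\partial u|^2\big|&\le\sqrt{2K}\,D_q+CK,\label{eq:dgrad}\\
\partial_q\partial_{\bar q}|\partial u|^2&=D_q^2+2\operatorname{Re}\sum_ku_{q\bar qk}u_{\bar k}+O\big(\sqrt KD_q+K\big).\notag
\end{align}
Since $\partial_kW_{qq}=u_{q\bar qk}-\mu_q\partial_kg_{q\bar q}$, the first formula of Lemma~\ref{lem:conc} gives $\sum_qF_qu_{q\bar qk}=\psi_k+O(\sum_qF_qD_q)$. Using $C\sqrt KD_q\le\frac12D_q^2+\frac12C^2K$, we get
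\[
\frac1KL|\partial u|^2\ge\frac P2-C\cF-\frac{2|\partial\psi|}{\sqrt K}.
\]
By \eqref{eq:basic}, $|\partial w|^2/K\le2n\theta^{-1}|\partial w|_F^2\le4n^2P|\partial w|_F^2$. By \eqref{eq:psi}, the last term above is therefore at least $-C-C\sqrt P\,|\partial w|_F$. Hence
\begin{equation}\label{eq:grad}
\frac1KL|\partial u|^2\ge\frac P4-C\cE .
\end{equation}

\medskip\noindent\textbf{Step 4: the weight.}
From $\sum F_q\lambda_q=m$ we have $Lu=m-\cF$ and $Lw=\cT-m$. The derivatives $-\partial\rho/\partial u=A-2u$ and $\partial\rho/\partial w=A+2w/\eps$ both lie in $[A/2,3A/2]$. Thus
\begin{equation}\label{eq:rho}
L\rho\ge\frac A2(\cF+\cT)-3mA+2|\partial u|_F^2+\frac2\eps|\partial w|_F^2 .
\end{equation}

\medskip\noindent\textbf{Step 5: the maximum principle.}
The identity $G_q=0$ and \eqref{eq:dgrad} give
\[
|\xi_q|\le C+\kappa\sqrt{2/K}\,D_q+\tfrac32A|u_q|+\tfrac32A|w_q| .
\]
Squaring, and using $0<b_q\le F_q$, we find
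\[
\sum_qb_q|\xi_q|^2\le C\cF+8\kappa^2P+9A^2|\partial w|_F^2+9A^2\sum_qb_q|u_q|^2 .
\]
In the last sum we use the other bound for $b_q$, then \eqref{eq:basic} and the Cauchy--Schwarz inequality:
\[
\sum_qb_q|u_q|^2\le F_1K+\frac{\sqrt K}M\sum_qF_q|\mu_q||u_q|\le\theta^2P+\theta\sqrt P\,|\partial u|_F .
\]
Since $9A^2\theta\sqrt P\,|\partial u|_F\le2|\partial u|_F^2+11A^4\theta^2P$, it follows that
\begin{equation}\label{eq:xi}
\sum_qb_q|\xi_q|^2\le C\cF+\big(8\kappa^2+20A^4\theta^2\big)P+9A^2|\partial w|_F^2+2|\partial u|_F^2 .
\end{equation}

We now combine \eqref{eq:log}, \eqref{eq:grad}, \eqref{eq:rho} and \eqref{eq:xi}. The terms $|\partial u|_F^2$ cancel, and $\kappa/4-8\kappa^2=2^{-9}$. So there is $C_0>0$, independent of $A$ and $\eps$, such that
\begin{align*}
0\ge LG\ge{}&\big(2^{-9}-20A^4\theta^2\big)P+\Big(\frac A2-C_0\Big)(\cF+\cT)\\
&+\Big(\frac2\eps-9A^2-C_0\Big)|\partial w|_F^2-3mA-C_0 .
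\end{align*}
Choose $A=\max\{2C_0,4B+4\}$ and $\eps=2/(9A^2+C_0)$. Then
\[
\big(2^{-9}-20A^4\theta^2\big)P\le3mA+C_0 .
\]
As $P\ge1/(2n\theta)$, the left side is arbitrarily large when $\theta$ is small. This bounds $\theta$ from below and proves the theorem.
\end{proof}

\section{Regularity of solutions}\label{sec:reg}

\begin{proof}[Proof of the Main Theorem]
With $h(x,t)=f(x,t)-t$, equation \eqref{eq:main} becomes $H_m(\varphi)=e^{\varphi+h(\cdot,\varphi)}\omega^n$. By (B), $\varphi$ is continuous. Choose smooth functions $a_j$ converging uniformly to $h(\cdot,\varphi)$. By (A) there are admissible $v_j$ with $H_m(v_j)=e^{v_j+a_j}\omega^n$, and $v_j\to\varphi$ uniformly by \eqref{eq:stab}.

Now let $(v_j)$ be \emph{any} sequence of admissible functions converging uniformly to $\varphi$. Let $u_j$ be the admissible solution of
\[
H_m(u_j)=e^{u_j+h(\cdot,v_j)}\omega^n .
\]
By \eqref{eq:stab}, $u_j\to\varphi$ uniformly. Hence Theorem~\ref{thm:C2} applies for large $j$, with $B=\|\varphi\|_\infty+1$, and gives
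\[
\|\Delta u_j\|_\infty\le CK_j,\qquad K_j=1+\|\partial u_j\|_\infty^2 .
\]

We claim that $K_j$ is bounded. Given $\delta\in(0,1)$, fix $k$ such that $\|u_j-u_k\|_\infty\le\delta$ for all $j\ge k$. Apply \eqref{eq:interp} to $u_j-u_k$ with $r=r_0\sqrt{\delta/K_j}$. For large $j$ this gives
\[
\sqrt{K_j}\le C\sqrt\delta\sqrt{K_j}+C_k,
\]
where $C$ is independent of $\delta,j,k$, and $C_k$ is independent of $j$. Taking $C\sqrt\delta\le\frac12$ proves the claim. Thus $\|u_j\|_{C^1}$ and $\|\Delta u_j\|_\infty$ are bounded.

The sequence $(u_j)$ is itself a permitted choice for $(v_j)$, so we may assume from the start that $(v_j)$ is bounded in $C^1$. Then $u_j+h(\cdot,v_j)$ is bounded in $C^1$, and (D) bounds $u_j$ in $C^{2,\alpha}$. Consequently $\varphi\in C^{2,\alpha}(X)$, and $u_j\to\varphi$ in $C^2$.

The eigenvalues of $\omega_\varphi$ lie in $\overline{\Gamma}_m$ and have $\sigma_m>0$, so they lie in $\Gamma_m$. Equation \eqref{eq:main} is therefore uniformly elliptic at the classical solution $\varphi$. Difference quotients and the Schauder estimates \cite[Lemma~17.16]{GT01} show that $\varphi$ is smooth.
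\end{proof}

\end{document}
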